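\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\tha}{\tfrac{1}{2}}
\newcommand{\e}[1]{\mathrm{e}\!\left(#1\right)}
\newcommand{\va}{\bm{\alpha}}
\newcommand{\vb}{\bm{\beta}}
\newcommand{\vd}{\bm{d}}
\newcommand{\vh}{\bm{h}}
\newcommand{\vl}{\bm{l}}
\newcommand{\vn}{\bm{n}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vt}{\bm{t}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vy}{\bm{y}}

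\title{An Elementary Proof of the Bound for\\ Smooth Theta Sums with Rational Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cellarosi and Osman showed that a smooth theta sum of length $N$ in $k$ variables is $O(N^{k/2})$, uniformly in the quadratic coefficient, as soon as one pair of its linear parameters equals $(\frac{a}{2m},\frac{b}{2m})$ with $a,b,m$ odd. Their proof uses automorphic functions on the Jacobi group and a classification of orbits of the theta group. We give a short direct proof, for the same cut-offs and in every dimension. It consists of Dirichlet's approximation theorem, one application of Poisson summation, and the fact that $p+q+pq$ is odd when $p$ and $q$ are coprime. It also yields the more precise bound $O((mN+|b|)^{k/2})$, with a constant that depends only on $k$ and the cut-off.
\end{abstract}

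\tableofcontents

\section{Introduction}\label{sec:intro}

Write $\e{z}:=e^{2\pi \mathrm{i}z}$. To a rapidly decaying cut-off $f:\R^k\to\C$ and parameters $\va,\vb\in\R^k$ one attaches the \emph{theta sum}
\begin{align}\label{eq:def-S}
S_N^f(x;\va,\vb):=\sum_{\vn\in\Z^k}f\!\left(\tfrac1N\vn\right)\e{(\tha\|\vn\|^2+\vb\cdot\vn)x+\va\cdot\vn}.
\end{align}
Here $x\in\R$, and the length $N\geq1$ need not be an integer. This note gives an elementary proof of the main theorem of Cellarosi and Osman \cite{CO-bounds}, in the following form.

\begin{theorem}[Main Theorem, Schwartz case]\label{thm:intro}
Let $f$ be a Schwartz function on $\R^k$ and let $\va,\vb\in\R^k$. Assume that $(\alpha_j,\beta_j)=(\frac{a}{2m},\frac{b}{2m})$ for some index $j$ and some odd integers $a,b,m$, with $m\geq1$. Then, for all $x\in\R$ and $N\geq1$,
\begin{align}\label{eq:intro}
|S_N^f(x;\va,\vb)|\ll_{k,f}(mN+|b|)^{k/2}.
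\end{align}
In particular, $|S_N^f(x;\va,\vb)|\ll_{k,m,\beta_j,f}N^{k/2}$.
\end{theorem}

Implied constants depend only on the quantities listed as subscripts of $\ll$. Theorem \ref{thm:main} below extends \eqref{eq:intro} to all the regular cut-offs considered in \cite{CO-bounds}.

\begin{remark}
The last assertion of Theorem \ref{thm:intro} is the one proved in \cite{CO-bounds}, where the case $k=m=1$ is credited to Marklof \cite{Marklof2007}. The condition $\gcd(a,b,m)=1$ imposed there is a normalisation that we shall not need. The dependence on $m$ and $b$ in \eqref{eq:intro} is sharper than in \cite{CO-bounds}, and Remark \ref{rem:sharp} shows that it is attained.
\end{remark}

A Gaussian cut-off gives a statement about Jacobi's function $\vartheta_3(z,w):=\sum_{n\in\Z}\e{nz+\tha n^2w}$. It is the bound of \cite{CO-bounds}, now with a constant of order $\sqrt m$.

\begin{theorem}\label{thm:theta3}
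Let $(\alpha,\beta)=(\frac{a}{2m},\frac{b}{2m})$ with $a,b,m$ odd, $m\geq1$ and $|\beta|\leq1$. Then, for all $x\in\R$ and $0<\varepsilon\leq1$,
\begin{align}
|\vartheta_3(\alpha+\beta x,\,x+\mathrm{i}\varepsilon)|\ll m^{1/2}\varepsilon^{-1/4}.
\end{align}
\end{theorem}

Since the work of Hardy and Littlewood \cite{HL}, the size of a theta sum has been understood in terms of the rational approximations of $x$. Estimates that hold for almost every $x$ were found by Fiedler, Jurkat and K\"orner \cite{FJK} and Flaminio and Forni \cite{FF} in one variable, and by Marklof and Welsh \cite{MW1}, \cite{MW2}, among others, in several. They exceed $N^{k/2}$ by logarithmic factors, and their constants depend on $x$. Theorem \ref{thm:intro} has neither feature. Lu and Osman \cite{LO} have shown that no such uniform bound survives when $k>1$ and $x\|\vn\|^2$ is replaced by an arbitrary real quadratic form.

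The proof in \cite{CO-bounds} follows Marklof's automorphic method \cite{Marklof1999}, \cite{Marklof2003}. It constructs a theta function from the Schr\"odinger--Weil representation and uses its invariance under a lattice to move to a fundamental domain with two cusps. After estimating the function in each cusp, it concludes with the description, obtained in \cite{CO-tails}, of the orbits of rational points of the torus under the theta group. We use none of these ingredients.

Instead, we choose a Dirichlet approximation $p/q$ to $x$ and apply Poisson summation modulo $q$. The dual sum can be large only if the vector $q(\va+\vb x)-\frac{pq}{2}(1,\dots,1)$ lies near $\Z^k$ and $qx-p$ is very small. But the $j$-th coordinate of this vector is
\begin{align}
\frac{qa+pb-mpq}{2m}+\beta_j(qx-p),
\end{align}
and the numerator is odd, so the two things cannot happen together.

The Poisson step is the classical major arc computation of the circle method, and we claim no novelty for it. See \cite{FJK}, \cite[Theorem 8]{Vaughan} and \cite[Section 3]{BPPSV} for versions with sharp cut-offs, and \cite[Lemma 3.18]{Bourgain} for a smooth estimate that is uniform in the linear coefficient. The norm $\kappa_\eta$ on cut-offs is taken from \cite{CM} and \cite{CO-bounds}, and the idea that the dual frequencies stay $\frac1{2m}$ away from the integers is present, in the language of orbits, in \cite{CO-bounds} and \cite{CO-tails}. Our contribution is to read this separation off from a single congruence, which makes the classical computation sufficient for the whole theorem.

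Section \ref{sec:prelim} fixes the class of cut-offs and recalls three standard facts. The Main Theorem is proved in Section \ref{sec:uniform}. In Section \ref{sec:applications} we deduce Theorem \ref{thm:theta3}, and we replace the bound $N^{1/2+\varepsilon}$ of \cite{CO-bounds} for sharp cut-offs by $\sqrt N\log(2N)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular Cut-offs}

We write $\widehat F(\vy):=\int_{\R^k}F(\vt)\,\e{-\vy\cdot\vt}\de\vt$. For integrable $f$ and $\phi\notin\pi\Z$, let
\begin{align}\label{eq:f-phi}
f_\phi(\vw):=|\sin\phi|^{-k/2}\int_{\R^k}\e{\frac{\frac12(\|\vw\|^2+\|\vv\|^2)\cos\phi-\vw\cdot\vv}{\sin\phi}}f(\vv)\,\de\vv,
\end{align}
and let $f_{\nu\pi}(\vw):=f((-1)^\nu\vw)$ for $\nu\in\Z$. Put
\begin{align}\label{eq:kappa}
\kappa_\eta(f):=\sup_{\vw,\phi}\,(1+\|\vw\|^2)^{\eta/2}|f_\phi(\vw)|.
\end{align}
For $\eta>k$ we denote by $\Si_\eta(\R^k)$ the space of continuous $f$ with $\kappa_\eta(f)<\infty$, and we call its elements \emph{regular}.

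This is the class used in \cite{CO-bounds}, where continuity is left implicit. Indeed, if $\kappa_\eta(f)<\infty$, then $f$ and $\widehat f=f_{\pi/2}$ are both integrable, so $f$ has a continuous representative. That representative must be the one intended, since \eqref{eq:def-S} samples $f$ on a null set.

The next lemma is well known, cf.\ \cite[Lemma 4.3]{Marklof2003}. It serves only to show that the Schwartz case is a special case of the regular one.

\begin{lemma}\label{lem:schwartz}
A Schwartz function lies in $\Si_\eta(\R^k)$ for every $\eta>k$.
\end{lemma}

\begin{proof}
If $|\cot\phi|\leq1$, the functions $g(\vv)=f(\vv)\,\e{\tha\|\vv\|^2\cot\phi}$ form a bounded subset of Schwartz space. Hence $|f_\phi(\vw)|=|\sin\phi|^{-k/2}|\widehat g(\vw/\sin\phi)|$ decays rapidly, uniformly in such $\phi$. If $1<|\cot\phi|<\infty$, Fresnel's integral gives
\[
|\widehat g(\vy)|=|\tan\phi|^{k/2}\left|\int_{\R^k}\widehat f(\vt)\,\e{-\tha\|\vy-\vt\|^2\tan\phi}\de\vt\right|.
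\]
This says that $|f_\phi|=|(\widehat f\,)_{\phi-\pi/2}|$, and the first case applies to $\widehat f$. For $\phi\in\pi\Z$ there is nothing to prove.
\end{proof}

\subsection{Dirichlet's Theorem, Poisson Summation and Gauss Sums}

\emph{Dirichlet's theorem} states that for $x\in\R$ and real $N\geq1$ there are coprime integers $p,q$ with
\begin{align}\label{eq:dirichlet}
1\leq q\leq N,\qquad |qx-p|\leq 1/N.
\end{align}

We use \emph{Poisson summation} in the form of \cite[Chapter VII, Corollary 2.6]{SW}, rescaled by $q\in\N$. If $F$ is continuous and both $F(\vt)$ and $\widehat F(\vt)$ are $O((1+\|\vt\|)^{-\eta})$ for some $\eta>k$, then for every $\vl\in\Z^k$
\begin{align}\label{eq:poisson}
\sum_{\vn\equiv\vl\ (\mathrm{mod}\ q)}F(\vn)=q^{-k}\sum_{\vh\in\Z^k}\widehat F(\vh/q)\,\e{\vh\cdot\vl/q},
\end{align}
and both series converge absolutely.

The third fact is the modulus of a Gauss sum. Throughout, $\vs:=(\frac12,\dots,\frac12)$. The linear term in the phase below lets us treat all parities of $p$ and $q$ at once.

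\begin{lemma}\label{lem:gauss}
Let $p\in\Z$ and $q\in\N$ be coprime. Then $c(\vn):=\e{\frac{p}{2q}\|\vn\|^2+p\,\vs\cdot\vn}$ depends only on $\vn\bmod q$, and for every $\vh\in\Z^k$ the sum $G(\vh):=\sum_{\vl\bmod q}c(\vl)\,\e{\vh\cdot\vl/q}$ has modulus $q^{k/2}$.
\end{lemma}

\begin{proof}
We have $c(\vl+\vd)=c(\vl)\,c(\vd)\,\e{p\,\vl\cdot\vd/q}$. If $\vd$ is $q$ times a standard basis vector, then $c(\vd)=\e{\frac{pq}{2}+\frac{pq}{2}}=1$, which gives periodicity. By the same identity,
\[
|G(\vh)|^2=\sum_{\vd\bmod q}c(\vd)\,\e{\vh\cdot\vd/q}\sum_{\vl\bmod q}\e{p\,\vl\cdot\vd/q}=q^k,
\]
because the inner sum vanishes unless $\vd\equiv\bm 0\pmod q$.
\end{proof}

\section{Uniform Bounds}\label{sec:uniform}

\subsection{The Dual Sum at a Rational Point}

Given $x,N,\va,\vb$ and coprime integers $p\in\Z$, $q\in\N$, define $r>0$, $\phi\in(0,\pi)$ and $\vu\in\R^k$ by
\begin{align}\label{eq:r-phi-u}
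r\cos\phi=N(qx-p),\qquad r\sin\phi=\frac qN,\qquad \vu=q(\va+\vb x-p\vs).
\end{align}

\begin{lemma}\label{lem:dual}
If $f$ is regular, then
\begin{align}\label{eq:dual}
|S_N^f(x;\va,\vb)|\leq\left(\frac Nr\right)^{k/2}\sum_{\vh\in\Z^k}\left|f_\phi\!\left(\frac{\vh-\vu}{r}\right)\right|.
\end{align}
\end{lemma}

\begin{proof}
The $\vn$-th term of \eqref{eq:def-S} is $c(\vn)F(\vn)$, with $c$ as in Lemma \ref{lem:gauss} and
\[
F(\vt):=f\!\left(\tfrac1N\vt\right)\e{\tha\big(x-\tfrac pq\big)\|\vt\|^2+\tfrac1q\,\vu\cdot\vt}.
\]
By \eqref{eq:r-phi-u} we have $N^2(x-\frac pq)=\cot\phi$ and $\frac Nq=\frac1{r\sin\phi}$. Substituting $\vt=N\vv$ and comparing with \eqref{eq:f-phi}, we find for all $\vy\in\R^k$ that
\begin{align}\label{eq:F-hat}
|\widehat F(\vy/q)|&=N^k\left|\int_{\R^k}f(\vv)\,\e{\tha\|\vv\|^2\cot\phi-\frac{(\vy-\vu)\cdot\vv}{r\sin\phi}}\de\vv\right|\nonumber\\
&=\left(\frac{Nq}{r}\right)^{k/2}\left|f_\phi\!\left(\frac{\vy-\vu}{r}\right)\right|.
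\end{align}
As $f$ is regular, $F$ and $\widehat F$ therefore have the decay required in \eqref{eq:poisson}. Multiplying \eqref{eq:poisson} by $c(\vl)$ and summing over $\vl\bmod q$ gives
\[
S_N^f(x;\va,\vb)=q^{-k}\sum_{\vh\in\Z^k}G(\vh)\,\widehat F(\vh/q).
\]
Now insert $|G(\vh)|=q^{k/2}$ and \eqref{eq:F-hat}.
\end{proof}

\subsection{Parity and Conclusions}

\begin{theorem}[Main Theorem, regular case]\label{thm:main}
Let $\eta>k$, $f\in\Si_\eta(\R^k)$ and $\va,\vb\in\R^k$. Assume that $(\alpha_j,\beta_j)=(\frac{a}{2m},\frac{b}{2m})$ for some index $j$ and some odd integers $a,b,m$, with $m\geq1$. Then, for all $x\in\R$ and $N\geq1$,
\begin{align}\label{eq:main}
|S_N^f(x;\va,\vb)|\ll_{k,\eta}\kappa_\eta(f)\,(mN+|b|)^{k/2}.
\end{align}
In particular, $|S_N^f(x;\va,\vb)|\ll_{k,m,\eta,\beta_j,f}N^{k/2}$.
\end{theorem}

\begin{proof}
Choose $p,q$ as in \eqref{eq:dirichlet}, so that $r\leq\sqrt2$. Put $\rho_{\vh}:=(r^2+\|\vh-\vu\|^2)^{1/2}$. Lemma \ref{lem:dual} and \eqref{eq:kappa} give
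\begin{align}\label{eq:rho-sum}
|S_N^f(x;\va,\vb)|\leq\kappa_\eta(f)\,N^{k/2}\sum_{\vh\in\Z^k}r^{\eta-k/2}\rho_{\vh}^{-\eta}.
\end{align}
Since $\eta>k$, the terms with $\|\vh-\vu\|\geq1$ contribute $O_{k,\eta}(1)$ to the last sum. There are at most $2^k$ other terms, and each is at most $\rho_{\vh}^{-k/2}$, because $r\leq\rho_{\vh}$.

It remains to bound $\rho_{\vh}$ from below. By the definition of $\vu$,
\begin{align}\label{eq:parity}
2m(h_j-u_j)+b(qx-p)=2mh_j-(qa+pb-mpq).
\end{align}
The right-hand side is an integer congruent to $p+q+pq$ modulo $2$. It is odd, since $p$ and $q$ are not both even. Using $|h_j-u_j|\leq\rho_{\vh}$ and $N|qx-p|\leq r\leq\rho_{\vh}$ on the left-hand side, we conclude that
\[
1\leq\left(2m+\frac{|b|}{N}\right)\rho_{\vh}.
\]
The sum in \eqref{eq:rho-sum} is thus $O_{k,\eta}((m+|b|/N)^{k/2})$, which is \eqref{eq:main}. The last assertion follows from $mN+|b|\leq m(1+2|\beta_j|)N$.
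\end{proof}

If several indices $j$ satisfy the hypothesis, any of them may be used, for instance the one with the least $|\beta_j|$, as in \cite{CO-bounds}. The other coordinates of $\va$ and $\vb$ do not affect the bound.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
By Lemma \ref{lem:schwartz}, Theorem \ref{thm:main} applies with $\eta=k+1$.
\end{proof}

\begin{remark}
The two proofs are related as follows. The number $r^{-2}$ is the imaginary part of the image of $x+\mathrm{i}N^{-2}$ under a modular transformation with bottom row $(q,-p)$, and \eqref{eq:dual} is what the transformation law of the theta function gives after taking absolute values. Dirichlet's theorem takes the place of the fundamental domain. The two cusps correspond to $pq$ even and $pq$ odd, and the term $pq\,\vs$ in $\vu$ covers both. Finally, \eqref{eq:parity} replaces the study of the orbits.
\end{remark}

\begin{remark}\label{rem:sharp}
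Neither $m$ nor $|b|$ can be given a smaller exponent in \eqref{eq:main}. Let $f(\vv)=e^{-\pi\|\vv\|^2}$, let every pair $(\alpha_j,\beta_j)$ equal $(\frac a{2m},\frac b{2m})$, and let $N\to\infty$ through odd integers. Consider the two choices
\[
a=b=1,\quad m=N,\quad x=0\qquad\text{and}\qquad a=m=1,\quad b=N^2,\quad x=-N^{-2}.
\]
Then $N^{-k}S_N^f$ is a Riemann sum, which converges to $\int f(\vv)\,\e{\vs\cdot\vv}\de\vv$ in the first case and to $\int f(\vv)\,\e{-\tha\|\vv\|^2}\de\vv$ in the second. Both integrals are non-zero, and in both cases $(mN+|b|)^{k/2}\sim N^k$.
\end{remark}

\section{Applications}\label{sec:applications}

In this section $k=1$ and $(\alpha,\beta)=(\frac a{2m},\frac b{2m})$, where $a,b,m$ are odd and $m\geq1$.

\subsection{The Function $\vartheta_3$}

\begin{proof}[Proof of Theorem \ref{thm:theta3}]
Take $f(t)=e^{-\pi t^2}$ and $N=\varepsilon^{-1/2}$. Then $\vartheta_3(\alpha+\beta x,x+\mathrm{i}\varepsilon)=S_N^f(x;\alpha,\beta)$. Since $|b|\leq2m\leq 2mN$, Theorem \ref{thm:intro} bounds this by $O(\sqrt{mN})$.
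\end{proof}

\subsection{Sharp Cut-offs}

Let $S_N(x;\alpha,\beta):=\sum_{n=1}^N\e{(\tha n^2+\beta n)x+\alpha n}$. It is shown in \cite{CO-bounds} that this sum is $O(N^{1/2+\varepsilon})$ uniformly in $x$. Because \eqref{eq:intro} loses nothing when $|b|$ is as large as $mN$, a dyadic decomposition like those in \cite{CM} and \cite{MW2} improves this estimate.

\begin{cor}
For all $x\in\R$ and $N\in\N$ we have $|S_N(x;\alpha,\beta)|\ll\sqrt{mN+|b|}\,\log(2N)$.
\end{cor}

\begin{proof}
Fix a smooth $\psi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The functions $g(t):=\psi(2t)-\psi(t)$ and $g_0(t):=\psi(t)-\psi(t-1)$ are smooth and compactly supported. Let $N_\nu:=2^{-\nu}N$ and $J:=\lceil\log_2N\rceil$, so that $N_J\leq1<N_\nu$ for $0\leq\nu<J$. For $n\in\Z$,
\[
\mathbf 1_{[1,\infty)}(n)=\psi(n/N_J)=\psi(n/N)+\sum_{0\leq\nu<J}g(n/N_\nu).
\]
Subtract the same identity with $n-N$ in place of $n$. Up to a unimodular factor, the shift $n\mapsto n+N$ changes $\beta$ into $\beta+N$ in the exponential. Hence
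\[
|S_N(x;\alpha,\beta)|\leq|S_N^{g_0}(x;\alpha,\beta)|+\sum_{0\leq\nu<J}\Big(|S^g_{N_\nu}(x;\alpha,\beta)|+|S^g_{N_\nu}(x;\alpha,\beta+N)|\Big).
\]
The numerator of $\beta+N=\frac{b+2mN}{2m}$ is again odd. By Theorem \ref{thm:intro}, each of the $2J+1$ theta sums on the right is $O(\sqrt{mN+|b|})$.
\end{proof}

\end{document}
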